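\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\title{\bf\Large A short proof that the List Square Coloring Conjecture fails for bipartite planar graphs and their line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The List Square Coloring Conjecture of Kostochka and Woodall (2001) was refuted by Kim and Park (2015). Hasanvand (2022) showed that it fails for infinitely many bipartite planar cubic graphs, even when the lists together use only one color more than the chromatic number. We give a short proof of this theorem with no case analysis. The counterexamples are made by inserting eight cubes near one edge, and the contradiction is a $4$-cycle on which only three colors remain. The same construction gives cubic counterexamples among line graphs of bipartite planar graphs. We also give a short verification of the original examples, the prisms.
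\\
\\
{\small {\it Keywords}: List coloring; square of a graph; chromatic-choosable; cubic graph; planar graph; line graph.}
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple, and colorings are proper. The {\bf square} $G^2$ of a graph $G$ is obtained by joining all pairs of vertices at distance two. A graph $H$ is {\bf $k$-choosable} if it can be colored from any assignment of lists of size $k$ to its vertices, and {\bf chromatic-choosable} if this holds for $k=\chi(H)$. Following~\cite{Hasanvand}, we call $H$ {\bf $1$-strongly chromatic-choosable} if it can be colored from any lists of size $\chi(H)$ whose union has size at most $\chi(H)+1$. We write $L(G)$ for the {\bf line graph} of $G$, and $S(G)$ for the {\bf subdivision graph}, in which every edge of $G$ becomes a path of length two. All our lists have the form $\bar{i}=\{1,\ldots,5\}\setminus\{i\}$.

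In 2001 Kostochka and Woodall proposed the following strengthening of the List Total Coloring Conjecture~\cite{BKW}, which is its restriction to subdivision graphs.

\begin{conj}[List Square Coloring Conjecture \cite{KW}]
The square of every graph is chromatic-choosable.
\end{conj}

Kim and Park (2015)~\cite{KP,KPbip} found counterexamples, including bipartite ones. The question was then raised for bipartite graphs with small degrees~\cite{KPbip}, planar graphs~\cite{HHMR}, claw-free graphs~\cite{KKP}, and line graphs~\cite{DWYY}. Hasanvand (2022) gave counterexamples in all of these classes.

\begin{thm}[{\cite[Theorems 2.2 and 3.1]{Hasanvand}}]\label{thm:main}
Each of the following classes contains infinitely many connected graphs whose squares are not $1$-strongly chromatic-choosable:
\begin{enumerate}
\item[\rm (a)] bipartite planar cubic graphs;
\item[\rm (b)] planar cubic graphs that are line graphs of bipartite planar graphs (and so are claw-free).
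\end{enumerate}
\end{thm}

The proof of (a) in~\cite{Hasanvand} uses prisms. It reduces to a graph of order $24$, goes through the possible positions of two of the colors, and then bounds the sizes of all five color classes. We know of no other earlier proof of (a). Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak, and \v{S}vecov\'a (2024)~\cite{LMSS} independently found counterexamples among line graphs of cubic graphs. In 2026 Noel~\cite{Noel} disproved the List Total Coloring Conjecture itself, and his example was generalized in~\cite{CGMN}. These two papers yield bipartite counterexamples of maximum degree three, which are neither planar nor regular.

In this note, we prove Theorem~\ref{thm:main} by a different construction. A cube inserted into an edge excludes one color pattern near that edge, and eight cubes can be placed so that one of their patterns must occur. This gives (a) in Section~\ref{sec:cubes} and (b) in Section~\ref{sec:line}. Attaching gadgets that each exclude some precolorings is a familiar method, used by Voigt (1993)~\cite{Voigt} and Gutner (1996)~\cite{Gutner} for planar graphs. The insertion itself appears in~\cite{LMSS}, with the Petersen graph in place of the cube.

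Our smallest graph for (a) has order $72$ and is not $3$-connected. In Section~\ref{sec:prisms}, which is not needed for Theorem~\ref{thm:main}, we therefore add a short argument for the prisms themselves. The other constructions of~\cite{Hasanvand} are not considered here.

\section{Proof of Theorem~\ref{thm:main}(a): Bipartite planar cubic graphs}

\subsection{Graphs obtained by inserting cubes}\label{sec:cubes}

Let $\mathcal{G}$ be the class of connected bipartite planar cubic graphs $G$ with $\chi(G^2)=4$. For a cubic graph, the last condition says that the vertices can be given four colors so that every closed neighborhood contains all four. The cube consists of two $4$-cycles $wxyz$ and $w'x'y'z'$ and the edges $ww'$, $xx'$, $yy'$, $zz'$. It belongs to $\mathcal{G}$, with the antipodal pairs as color classes.

To {\bf insert a cube at $p$} into an edge $pq$, take a new cube and replace the edges $pq$ and $ww'$ by $pw$ and $w'q$; see Figure~\ref{fig}. The class $\mathcal{G}$ is closed under this operation, and hence is infinite. Indeed, the new graph is connected, bipartite, planar, and cubic. If we permute the colors of the cube so that $w$ has the color of $q$ and $w'$ has the color of $p$, then every closed neighborhood sees the same colors as before.

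\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,font=\small,
 v/.style={circle,draw,fill=white,inner sep=1.6pt},
 s/.style={circle,draw,fill=black,inner sep=1.6pt},
 b/.style={rectangle,draw,fill=white,inner sep=2.5pt}]
\node[v,label=above:$r_2$] (r2) at (-0.5,0) {};
\node[v,label=above:$r_3$] (r3) at (0.5,0) {};
\draw (r2)--(r3);
\foreach \i/\e in {2/-1,3/1}{
 \foreach \h in {-0.8,0.8}{
  \node[v] (t) at ({1.4*\e},\h) {};
  \node[b] (ta) at ({2.4*\e},{\h+0.4}) {$\i$};
  \node[b] (tb) at ({2.4*\e},{\h-0.4}) {$\i$};
  \draw (r\i)--(t) (t)--(ta) (t)--(tb);
 }
}
\begin{scope}[xshift=5.2cm]
\node[v,label=above:$p$] (p) at (-1,0) {};
\node[v,label=above:$w$] (w) at (0,0) {};
\node[v,label=above:$x$] (x) at (1,1) {};
\node[v,label=above:$y$] (y) at (2,0) {};
\node[v,label=below:$z$] (z) at (1,-1) {};
\node[s,label=above:$y'$,label=below:$\bar 1$] (yy) at (3.2,0) {};
\node[s,label=above:$x'$,label=below:$\bar i$] (xx) at (4.2,1) {};
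\node[s,label=below:$z'$,label=above:$\bar i$] (zz) at (4.2,-1) {};
\node[s,label=above:$w'$,label=below:$\bar 1$] (ww) at (5.2,0) {};
\node[v,label=above:$q$] (q) at (6.2,0) {};
\draw (p)--(w)--(x)--(y)--(z)--(w);
\draw (q)--(ww)--(xx)--(yy)--(zz)--(ww);
\draw (x)--(xx) (y)--(yy) (z)--(zz);
\end{scope}
\end{tikzpicture}
\caption{The positions and types of the eight cubes (left), and a cube of type $i$ inserted at $p$, with the lists of its primed vertices (right).}
\label{fig}
\end{figure}

Take any $G_0\in\mathcal{G}$ and any edge $r_2r_3$ of it. For $i\in\{2,3\}$, call the two neighbors of $r_i$ outside this edge the {\bf children} of $r_i$. The four children are distinct, because $G_0$ has no triangle. For each child $p$ of each $r_i$ in turn, insert a cube at $p$ into each of the two edges at $p$ other than $pr_i$, and say that these cubes have {\bf type} $i$. (An edge between two children thus receives two cubes in series.) Let $G\in\mathcal{G}$ be the resulting graph, and let $W$ consist of $V(G_0)$ and the vertices $w,x,y,z$ of the eight cubes.

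\begin{lem}\label{lem}
For every coloring $c:W\to\{1,2,3,4\}$ of $G^2[W]$, there is a cube, of type $i$ say, in which $c(w)=1$ and $i\in\{c(x),c(z)\}$.
\end{lem}

\begin{proof}
Assume that there is none. If $c(w)=1$ in a cube of type $i$ inserted at $p$, then $c(p)=i$, since the color $i$ occurs on $\{w,x,z,p\}$. Also, the color $1$ occurs in the closed neighborhood of every child. Hence, if $c(r_i)\ne1$, then each child of $r_i$ has color $1$ or $i$, and so the two children have both of these colors.

At least one of $r_2,r_3$ is not colored $1$. It has a child colored $1$, so the other one is not colored $1$ either. Thus the colors $1,2,3$ all occur on children. Every child is within distance two of both $r_2$ and $r_3$, so $c(r_2)=c(r_3)=4$, a contradiction.
\end{proof}

Since $G_0$ was arbitrary, the next theorem proves Theorem~\ref{thm:main}(a).

\begin{thm}\label{thm:cubes}
The graph $G^2$ is not $1$-strongly chromatic-choosable.
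\end{thm}

\begin{proof}
We have $\chi(G^2)=4$. Put $\Lambda(v)=\bar5$ for $v\in W$, and in each cube of type $i$ put
\[
\Lambda(w')=\Lambda(y')=\bar1,\qquad \Lambda(x')=\Lambda(z')=\bar i.
\]
Assume that $c$ colors $G^2$ from these lists. By Lemma~\ref{lem} and the symmetry between $x$ and $z$, we may assume that $c(w)=1$ and $c(x)=i$ in a cube of type $i$. Consider its $4$-cycle $yzz'y'$. The color $1$ is absent from this cycle, since $y,z,z'$ are within distance two of $w$ and $1\notin\Lambda(y')$. The color $i$ is also absent, since $y,z,y'$ are within distance two of $x$ and $i\notin\Lambda(z')$. This leaves three colors for four pairwise adjacent vertices of $G^2$, a contradiction.
\end{proof}

\subsection{Prisms}\label{sec:prisms}

The prism $P(n,1)$ has vertices $x_i,y_i$ and edges $x_ix_{i+1}$, $y_iy_{i+1}$, $x_iy_i$, with indices modulo $n$. The graphs and the lists in the following theorem are those of~\cite[Theorem 2.2]{Hasanvand}; only the argument is new.

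\begin{thm}[\cite{Hasanvand}]
If $n\ge12$ is divisible by $4$, then the square of $P(n,1)$ is not $1$-strongly chromatic-choosable.
\end{thm}

\begin{proof}
The square has chromatic number $4$: color $x_i$ by $i$ and $y_i$ by $i+2$, modulo $4$. Order the $i$-th rung as $(x_i,y_i)$ if $i\equiv1,2\pmod4$, and as $(y_i,x_i)$ otherwise. Give the rungs the following lists.
\[
\begin{array}{c|cccc}
i & 1,2 & 3,4,5 & 6,7 & 8,\ldots,n\\ \hline
\text{lists}\rule{0pt}{11pt} & (\bar2,\bar1) & (\bar3,\bar3) & (\bar1,\bar2) & (\bar4,\bar4)
\end{array}
\]
Assume that the square is colored from these lists, and let $\pi_i$ be the ordered pair of colors on the $i$-th rung. Consecutive pairs are disjoint, so $\pi_i$ and $\pi_{i+2}$ lie in a common set of three colors. With our ordering of the rungs, this gives:
\begin{equation}
\text{$\pi_i$ and $\pi_{i+2}$ share a color, and every shared color has the same position in both.}\tag{$*$}
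\end{equation}
In particular, $\pi_i=\pi_{i+2}$ when all lists on the rungs $i,i+1,i+2$ are equal. We may therefore write
\[
(\pi_{n-1},\pi_n,\pi_1,\pi_2,\pi_3,\pi_4)=(A,B,X,Y,C,D),\qquad
(\pi_9,\pi_8,\ldots,\pi_4)=(A,B,X',Y',C,D),
\]
where $A\cup B=\bar4$ and $C\cup D=\bar3$. By $(*)$, each entry of $X$ or $X'$ is the corresponding entry of $A$ or is $4$. Likewise, each entry of $Y$ or $Y'$ is the corresponding entry of $D$ or is $3$.

Call the colors $1,2$ small and $3,4,5$ large. By $(*)$, the lists for $X,Y$ prevent each of $A,B,C,D$ from being $(2,1)$, and those for $X',Y'$ prevent it from being $(1,2)$. So each of $A,B,C,D$ has one small and one large entry. Their large entries $\alpha,\beta,\gamma,\delta$ satisfy $\{\alpha,\beta\}=\{3,5\}$ and $\{\gamma,\delta\}=\{4,5\}$.

The small entry of $A$ is forbidden in its position in one of $X,X'$, and that pair consists of $4$ and $\alpha$. The pair following it has $\delta$ or $3$ in the position of $\delta$. This is a large color other than $4$ and $\alpha$, so it is $\beta$. Thus $\beta\in\{\delta,3\}$, and by $(*)$ the position of $\beta$ in $B$ is that of $\delta$ in $D$. But one of $Y,Y'$ has $3$ in the other position, because the small entry of $D$ is forbidden there. So $\beta\ne3$ by $(*)$, and $\beta=\delta=5$. The same argument, with both sequences reversed and the colors $3$ and $4$ exchanged, gives $\gamma=\alpha=5$. This contradicts $\alpha\ne\beta$.
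\end{proof}

\section{Proof of Theorem~\ref{thm:main}(b): Line graphs of subdivisions}\label{sec:line}

Let $G$, $W$, and $\Lambda$ be as in Section~\ref{sec:cubes}. The graph $S(G)$ is bipartite and planar. Its line graph arises from $G$ by expanding each vertex into a triangle, so it is connected, planar, and cubic. The following theorem therefore proves Theorem~\ref{thm:main}(b). As in~\cite[Theorem 3.1]{Hasanvand}, where $G$ is a prism instead, we force the extra color onto two conflicting vertices.

\begin{thm}
The square of $H=L(S(G))$ is not $1$-strongly chromatic-choosable.
\end{thm}

\begin{proof}
The vertices of $H$ are the ordered pairs $(u,v)$ with $uv\in E(G)$. The three pairs with first entry $u$ form a triangle $T_u$, and the third neighbor of $(u,v)$ is $(v,u)$. Take a $4$-coloring of $G^2$ and give $(u,v)$ the color of $v$. The closed neighborhood of $(u,v)$ then receives the same four colors as that of $u$, so $\chi(H^2)=4$.

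Give $(u,v)$ the list $\Lambda(v)$ if $u,v\notin W$, and the list $\bar5$ otherwise. Assume that $f$ colors $H^2$ from these lists. For $v\in W$, let $c(v)$ be the color of $\bar5$ missing from $T_v$. Each vertex $(u,v)$ is within distance two of all of $T_v$, so
\[
f(u,v)=c(v)\qquad\text{whenever $v\in W$ and $uv\in E(G)$.}
\]
Hence $c$ is a coloring of $G^2[W]$: the values of $c$ on the neighbors of a vertex $u$ occur at different vertices of $T_u$, while $c(u)$, if defined, does not occur on $T_u$.

By Lemma~\ref{lem} and symmetry, we may assume that $c(w)=1$ and $c(x)=i$ in a cube of type $i$. Then $\bar5=\{1,i,c(y),c(z)\}$, and the triangles $T_y$ and $T_z$ show that $f(y,y')=1$ and $f(z,z')=i$. The vertex $(y',z')$ is within distance two of $(y,y')$, $(y',y)$, and $(z',z)$, which have colors $1$, $c(y)$, and $c(z)$. Its list is $\bar i$, so its color is $5$. In the same way, $(z',y')$ sees the colors $i$, $c(z)$, and $c(y)$ and has the list $\bar1$, so its color is also $5$. These two vertices are adjacent, a contradiction.
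\end{proof}

\end{document}
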